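\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ul}{\underline}
\newcommand{\remark}{\medskip\noindent{\bf Remark}\par\nopagebreak}

\begin{document}

\title[Entropy and total variation universality for i.i.d. matrices]{Entropy and universality in total variation for non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

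\begin{abstract}
Let $X$ be a real or complex square matrix with i.i.d.\ entries, whose law has the first three Gaussian moments and lies in a fixed Sobolev neighborhood of the Gaussian law. We show that $X$, written in a uniformly random orthonormal basis, has bounded relative entropy with respect to the Ginibre ensemble, and we find the likelihood ratio. If the fourth moment is also Gaussian, the total variation distance tends to zero, so that all statistics of the eigenvalues and of the eigenvector overlaps are universal at once. The same holds for several matrices, and it fails for some smooth laws far from the Gaussian. In the complex case we deduce the joint density of all $N$ eigenvalues up to a factor $1+o(1)$, and the Shannon--McMillan--Breiman theorem for this density.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the joint law of all the eigenvalues, and of all other unitary invariants, of the matrix $X=N^{-1/2}(x_{ij})_{i,j=1}^N$. The $x_{ij}$ are independent, with a common law $\nu$ on $\mathbb R$ ($\beta=1$) or on $\C$ ($\beta=2$). Let $\gamma$ be the standard Gaussian law, normalized by $\int|x|^2d\gamma=1$. The case $\nu=\gamma$ is the Ginibre ensemble \cite{Gin}. For $\beta=2$ its eigenvalues form a planar beta ensemble, with density
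\begin{equation}\label{gin}
P_N^{Gin}(\lambda_1,\dots,\lambda_N)=\frac1{Z_N}\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_{i=1}^Ne^{-N|\lambda_i|^2},
\qquad Z_N=\frac{\pi^N\prod_{j=1}^Nj!}{N^{N(N+1)/2}}.
\end{equation}
For other $\nu$, no usable formula for the eigenvalue density $P_N$ is available.

We consider laws $\nu$, not depending on $N$, of the form
\begin{equation}\label{class}
d\nu=(1+\phi)\,d\gamma,\qquad \phi=\sum_{D\ge4}\phi_D,\qquad
\|\nu\|_*:=\sum_{D\ge4}D^{38}\|\phi_D\|_{L^2(\gamma)}<\infty,
\end{equation}
where $\phi_D$ is the component of degree $D$ in the Hermite expansion of $\phi$. Thus $\nu$ and $\gamma$ have the same moments up to order three. The quantity $\|\nu\|_*$ is controlled by the Gaussian Sobolev norm of $\phi$ of order $82$; we have not optimized the exponent. Our results hold when $\|\nu\|_*$ is below a constant independent of $N$. Here are three families of examples.

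\begin{itemize}
\item\textit{Bounded entries: } $\gamma$ multiplied by a smooth radial cutoff at a large radius, then normalized and rescaled. These laws have no Gaussian component.
\item\textit{Mixtures: } $(1-\theta)\gamma+\theta\nu_0$ with $\theta$ small, where $\nu_0$ has a smooth compactly supported density and the first three Gaussian moments.
\item\textit{Discrete entries with noise: } $\sqrt\theta\,y+\sqrt{1-\theta}\,g$ with $\theta$ small, where $g\sim\gamma$ and $y$ is an independent bounded variable with the first three Gaussian moments.
\end{itemize}
Whenever $\nu\ne\gamma$, the law of $X$ itself is asymptotically singular to the Ginibre law, with relative entropy of order $N^2$.

Bufetov, Mkrtchyan, Shcherbina and Soshnikov \cite{BMSS}, extending a result of Popescu \cite{Pop}, determined the size of the eigenvalue density at a typical point for beta ensembles on the line. They proved an analogue of the Shannon--McMillan--Breiman theorem and a Central Limit Theorem, starting from the explicit density and the expansion of its partition function. For Coulomb gases, the order $N$ of the energy is governed by the large deviation principle of Lebl\'e and Serfaty \cite{LS}. Neither method applies to matrices with non-Gaussian independent entries.

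For such matrices, universality has been established one class of statistics at a time. Local correlation functions were treated by Tao and Vu \cite{TV} under a four moment condition. Without that condition, they were treated by Cipolloni, Erd\H os and Schr\"oder \cite{CES1} at the edge, and by Maltsev and Osman \cite{MO} and Dubova and Yang \cite{DY} in the bulk. Linear statistics were treated in \cite{CES2}. These theorems allow far more general entry laws than ours, but they do not determine the density of the whole spectrum.

We prove that, for small $\|\nu\|_*$, forgetting the basis lowers the relative entropy from order $N^2$ to an explicit constant. The traces $\tr XX^*$ and $\tr(XX^*)^2$ carry all the information about $\nu$ that survives (Theorem \ref{thm:main}). This gives the ratio $P_N/P_N^{Gin}$ up to a factor $1+o(1)$ (Theorem \ref{thm:eig}) and the asymptotic equipartition property (Theorem \ref{thm:AEP}). To our knowledge these are the first results of this kind for non-Hermitian matrices with non-Gaussian independent entries. A smallness condition is necessary in Theorem \ref{thm:main}, as Theorem \ref{thm:sing} shows. We expect that it is not needed for the eigenvalues alone, but we do not prove this.

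The closest earlier results concern self-adjoint matrices. Figalli and Guionnet \cite{FG} compared the eigenvalues of weakly coupled unitarily invariant several-matrix models with Gaussian ones by approximate transport maps, building on the expansion of unitary integrals by Guionnet and Novak \cite{GN}. Chen and Li \cite{CL} showed that if polynomials of logarithmic degree cannot tell a symmetric matrix from the GOE, then, after noise is added, neither can its spectrum. Invariant polynomials of low degree were studied by Kunisky, Moore and Wein \cite{KMW}. A transition from a universal to a non-universal phase was predicted for a related problem, matrix denoising, in \cite{BCKO}.

Our proof is a second moment argument of the kind used for contiguity of random graphs \cite{Jan}. The difficulty is to control invariant polynomials of every degree, up to $N^2$ and beyond. We bound the growth of the Bargmann transform of an invariant function by concentration of Haar measure. We then apply Cauchy's formula to one entry after another, with radii that depend on the entries already treated. This step was suggested by the abstract Cauchy--Kovalevskaya theorem \cite{Nir}.

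\section{Main results}

\subsection{Universality in total variation}
Fix $d\ge1$, and let $X_1,\dots,X_d$ be independent copies of $X$. Let $U$ be an independent Haar element of $O(N)$ if $\beta=1$, or of $U(N)$ if $\beta=2$. We write $\PP_N$ for the law of $(UX_1U^*,\dots,UX_dU^*)$, $\GG_N$ for the law of $d$ independent Ginibre matrices, and $L_N=d\PP_N/d\GG_N$. If a set $A$ is invariant under simultaneous conjugation, then $\PP_N(A)$ is the probability that $(X_1,\dots,X_d)\in A$. Throughout, $N\ge3$.

Put $\kappa=\int|x|^4d\nu-\int|x|^4d\gamma$, and define $\xi=(\xi_1,\xi_2)$ by
\begin{equation*}
\xi_1(X)=\tr XX^*-N,\qquad \xi_2(X)=\tr(XX^*)^2-4\tr XX^*+2N+1-2/\beta .
\end{equation*}
Let $\Lambda$ be the density of $N(0,2/\beta+\kappa)\otimes N(\kappa,4/\beta)$ with respect to $N(0,2/\beta)\otimes N(0,4/\beta)$.

\begin{theorem}[Universality of all invariants]\label{thm:main}
For every $d$ there is $\varepsilon_d>0$ such that the following holds whenever $\nu$ satisfies \eqref{class} with $\|\nu\|_*\le\varepsilon_d$.
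\begin{enumerate}
\item[(a)] For every $N$ we have $\|L_N\|_{L^2(\GG_N)}\le2$. Hence $\PP_N(A)\le2\,\GG_N(A)^{1/2}$ for every Borel set $A$.
\item[(b)] The sequences $\PP_N$ and $\GG_N$ are mutually contiguous, and in probability under either of them
\begin{equation*}
L_N-\prod_{l=1}^d\Lambda(\xi(X_l))\longrightarrow0 .
\end{equation*}
\item[(c)] The relative entropy converges:
\begin{equation*}
\int\log L_N\,d\PP_N\longrightarrow d\Big(\frac{\beta\kappa}4-\frac12\log\Big(1+\frac{\beta\kappa}2\Big)+\frac{\beta\kappa^2}8\Big).
\end{equation*}
\item[(d)] We have $\sup_A|\PP_N(A)-\GG_N(A)|\to0$ if and only if $\kappa=0$.
\end{enumerate}
\end{theorem}

\remark
{\it For $\kappa=0$, every limit theorem for a conjugation invariant statistic of Ginibre matrices therefore holds for $\nu$, however singular the statistic. Examples are the extreme gaps, the number of real eigenvalues, the eigenvector overlaps studied in \cite{BD}, and the spectrum of any polynomial in $X_l,X_l^*$. For general $\kappa$, part (a) transfers every invariant probability bound, including exponentially small ones.}
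\medskip

Far from the Gaussian law the original basis can be detected, and matching more moments does not help.

\begin{theorem}[The non-universal regime]\label{thm:sing}
For every $m$ there is a law $\nu$ satisfying \eqref{class}, with an analytic density and the same moments as $\gamma$ up to order $m$, for which $\sup_A|\PP_N(A)-\GG_N(A)|\to1$.
\end{theorem}

\subsection{The density of the eigenvalues}
Let now $\beta=2$ and $d=1$, and let $P_N$ be the symmetric density on $\C^N$ of the eigenvalues $\bar\lambda=(\lambda_1,\dots,\lambda_N)$ of $X$. Denote by $\eta_1$ and $\eta_2$ the sums
\begin{equation*}
\sum_i|\lambda_i|^2\qquad\text{and}\qquad\sum_i\Big(|\lambda_i|^4-\frac43|\lambda_i|^2\Big),
\end{equation*}
each centered by its mean under \eqref{gin}.

\begin{theorem}[Eigenvalue density]\label{thm:eig}
If $\|\nu\|_*\le\varepsilon_1$, then
\begin{equation}\label{ratio}
\log\frac{P_N(\bar\lambda)}{P_N^{Gin}(\bar\lambda)}=\eta_1^2-\frac{(\eta_1+\kappa/6)^2}{1+\kappa/2}-\frac12\log\Big(1+\frac\kappa2\Big)+\frac\kappa2\eta_2-\frac{\kappa^2}{72}+o(1),
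\end{equation}
where the error tends to zero in probability under either density. Moreover,
\begin{equation*}
\int P_N\log\frac{P_N}{P_N^{Gin}}\,d\bar\lambda\longrightarrow\frac\kappa4-\frac12\log\Big(1+\frac\kappa2\Big)+\frac{\kappa^2}{24}.
\end{equation*}
\end{theorem}

\remark
{\it The fourth cumulant is known to shift the mean and the variance of linear statistics \cite{CES2}. By \eqref{ratio}, these two corrections account for the whole difference between the two spectra.}

\subsection{Asymptotic equipartition property}

\begin{theorem}[Shannon--McMillan--Breiman theorem]\label{thm:AEP}
Under the assumptions of Theorem \ref{thm:eig}, and for any coupling of the matrices of different sizes, almost surely
\begin{equation*}
-\frac{\log P_N(\bar\lambda)}N\longrightarrow E^{Gin}:=\log\pi+\frac12\log2\pi-1-\frac{\gamma_E}2,
\end{equation*}
where $\gamma_E$ is Euler's constant.
\end{theorem}

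\remark
{\it The constant is the entropy per particle of the planar one-component plasma at its solvable temperature, whose thermodynamics goes back to \cite{AJ}.}

\section{Proof of Theorem \ref{thm:main}}

Constants $c,C$ depend only on $d$, unless a further parameter has been fixed. The symbols $\E$ and $L^2$ refer to $\GG_N$, and $\E_U$ is the average over $U$. A \emph{site} is a triple $a=(l,i,j)$, and $x_a=\sqrt N(X_l)_{ij}$. Averaging over conjugations is the orthogonal projection $\Pi$ of $L^2$ onto the invariant functions. We have
\begin{equation}\label{expand}
L_N=\Pi\prod_a(1+\phi(x_a))=1+\sum_{\DD}\Pi\Phi_{\DD},\qquad
\Phi_{\DD}=\frac1{k!}\sum_{\substack{a_1,\dots,a_k\\ \text{distinct}}}\ \prod_{p=1}^k\phi_{D_p}(x_{a_p}),
\end{equation}
where $\DD=(D_1,\dots,D_k)$ runs over all nonempty finite sequences of integers $D_p\ge4$. The main step is the following estimate, which is uniform in $N$ and $\DD$.

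\begin{proposition}\label{prop:main}
We have $\|\Pi\Phi_{\DD}\|_{L^2}\le\prod_{p=1}^k\big(CD_p^{38}\|\phi_{D_p}\|_{L^2(\gamma)}\big)$.
\end{proposition}

\subsection{The Bargmann transform}
For $w\in\C^\beta$ put
\begin{equation*}
\ee_w(x)=e^{wx-w^2/2}\quad(\beta=1),\qquad
\ee_w(x)=e^{w'\bar x+w''x-w'w''}\quad(\beta=2,\ w=(w',w'')).
\end{equation*}
Then $\ee_w=\sum_\alpha w^\alpha H_\alpha/\sqrt{\alpha!}$, where the $H_\alpha$ form an orthonormal basis of $L^2(\gamma)$ and $H_\alpha$ has Hermite degree $|\alpha|$.

Let $\mathcal W$ be the space of block diagonal complex matrices with $\beta d$ blocks of size $N$. For $\beta=2$ the blocks are called $W_l',W_l''$, $1\le l\le d$. For $\beta=1$ both symbols denote the $l$-th block. The $(i,j)$ entries of the blocks with index $l$ form a vector $W_a\in\C^\beta$. We write $\langle W,V\rangle=\tr WV^*$, and $\|\cdot\|$, $\|\cdot\|_4$, $\|\cdot\|_{\op}$ for the Hilbert--Schmidt, fourth Schatten and operator norms.

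Let $W^U$ have the blocks $UW_l'U^*$ and $\bar UW_l''U^T$. Call $W$ \emph{scalar} if each block is a multiple of the identity. The orthogonal projection of $W$ on the scalar elements is $\ul W=\E_UW^U$.

The functions $\ee_W=\prod_a\ee_{W_a}(x_a)$ satisfy $\E\,\ee_W\overline{\ee_V}=e^{\langle W,V\rangle}$ and $\ee_W(U^*xU)=\ee_{W^U}(x)$. The \emph{symbol} of $F\in L^2$ is the entire function $\widehat F(W)=\E[F\ee_W]$. The map $F\mapsto\widehat F$ is an isometry onto the Fock space, in which the monomials $W^\alpha/\sqrt{\alpha!}$ are orthonormal. The symbol of $\Pi F$ is $\E_U\widehat F(W^U)$.

We use Cauchy's formula in the following form.

\begin{lemma}\label{lem:cauchy}
There is a complex measure $\mu_D$ on the sphere $\{\zeta\in\C^\beta:|\zeta|^2=D\}$, of total variation $\|\mu_D\|\le CD\|\phi_D\|_{L^2(\gamma)}$, such that for every $\rho>0$
\begin{equation*}
\phi_D=\rho^{-D}e^{-D/2}\int\ee_{\rho\zeta}\,\mu_D(d\zeta).
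\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform law on the unit sphere, and $m_D=(D+\beta-1)!$. Monomials are orthogonal in $L^2(\sigma)$, and $\int|u^\alpha|^2d\sigma=\alpha!/m_D$ if $|\alpha|=D$. Write $\phi_D=\sum c_\alpha H_\alpha$ and put $q(u)=\sum c_\alpha\bar u^\alpha/\sqrt{\alpha!}$. Then
\begin{equation*}
\int\ee_{ru}\,q(u)\,d\sigma(u)=r^D\phi_D/m_D,\qquad \|q\|_{L^2(\sigma)}=m_D^{-1/2}\|\phi_D\|_{L^2(\gamma)}.
\end{equation*}
Take $r=\rho\sqrt D$, and note that $m_D^{1/2}(e/D)^{D/2}\le CD$.
\end{proof}

\subsection{Growth of invariant symbols}
Fix an invariant $g$ with $\|g\|_{L^2}\le1$, and let $h=\widehat g$. In this subsection $U$ is a Haar element of the subgroup $SO(N)$ or $SU(N)$; the formula $\ul W=\E_UW^U$ remains true. Since $h(W)=\E[g\,\E_U\ee_{W^U}]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|h(W)|^2\le\E_U\exp\Re\langle W,W^U\rangle .
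\end{equation}
These groups, with the Hilbert--Schmidt metric, satisfy a logarithmic Sobolev inequality with constant $C/N$ \cite[Chapter 5]{Mec}. By Herbst's argument and by \cite[Theorem 2.1]{BG}, respectively, every real Lipschitz function $F$ satisfies
\begin{equation}\label{conc}
\E_Ue^{F-\E_UF}\le e^{C\|\nabla F\|_\infty^2/N},\qquad
\E_Ue^{F-\E_UF}\le\E_Ue^{C|\nabla F|^2/N}.
\end{equation}
For $F(U)=\Re\langle W,V^U\rangle$, differentiation gives
\begin{equation}\label{grad}
|\nabla F|\le C\big(\|W(V^U)^*\|+\|(V^U)^*W\|\big).
\end{equation}
By H\"older's inequality, this is at most a constant times each of $\|W\|\|V\|_{\op}$, $\|W\|_{\op}\|V\|$ and $\|W\|_4\|V\|_4$.

We measure the size of a matrix in two ways. The first is
\begin{equation*}
\Omega(Y)=\min_{Y=A+Q}\big(\|A\|^2+N^{-1}\|Q\|_4^4\big),\qquad \omega(Y)=\Omega(Y)+\|\ul Y\|^2,
\end{equation*}
where $A,Q\in\mathcal W$.

\begin{lemma}\label{lem:omega}
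Let $Y\in\mathcal W$.
\begin{enumerate}
\item[(a)] Write $Y=Y_1+Y_2$, where $Y_1$ is the part of the singular value decomposition with singular values above $\sqrt N$. Then $\|Y_1\|^2+N^{-1}\|Y_2\|_4^4\le C\Omega(Y)$.
\item[(b)] If $V$ is the sum of a scalar element and an element of rank at most $r$, then
\begin{equation*}
|\langle Y,V\rangle|^2\le C\|V\|^2\big(\omega(Y)+\sqrt{rN\omega(Y)}\big).
\end{equation*}
\item[(c)] There are numbers $r_a,s_a\ge0$, continuous in $Y$, with $\sum_a(r_a^2+s_a^4)\le C\Omega(Y)$, such that adding $y\in\C^\beta$ to $Y_a$ increases $\Omega(Y)$ by at most
\begin{equation*}
C\big(r_a|y|+s_a^2|y|^2+N^{-1}|y|^4\big).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,Q)$ be the minimizer. It is unique, continuous in $Y$, and satisfies $A=2N^{-1}QQ^*Q$.

(a) The left side equals $\sum_i\min(\sigma_i^2,\sigma_i^4/N)$, where $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of $Y$. Now use Weyl's inequality $\sigma_{2i}(Y)\le\sigma_{2i-1}(Y)\le\sigma_i(A)+\sigma_i(Q)$.

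(b) If $V$ has rank at most $r$, then $|\langle Y,V\rangle|\le(\|Y_1\|+r^{1/4}\|Y_2\|_4)\|V\|$, and (a) applies. This also settles the case $r>N/2$, since every rank is at most $2dN$. Suppose that $r\le N/2$ and $V=\Theta+V'$, with $\Theta$ scalar and $V'$ of rank at most $r$. Restricting each block to the kernel of $V'$ shows that $\|\Theta\|^2\le2\|V\|^2$, and so $\|V'\|\le3\|V\|$. Finally, $|\langle Y,\Theta\rangle|\le\|\ul Y\|\|\Theta\|$.

(c) Consider one block, and $y\in\C$. Expanding the trace and using $|Q_{ij}|^2\le(QQ^*)_{ii}$, we get
\begin{equation*}
\|Q+yE_{ij}\|_4^4-\|Q\|_4^4\le4|y||(QQ^*Q)_{ij}|+C|y|^2\big((QQ^*)_{ii}+(Q^*Q)_{jj}\big)+C|y|^4 .
\end{equation*}
Take $r_a=|A_a|$, and let $Ns_a^2$ be the sum of $(QQ^*)_{ii}+(Q^*Q)_{jj}$ over the blocks with index $l$. Then $\sum_as_a^4\le CN^{-1}\|Q\|_4^4$.
\end{proof}

For the second measure of size, let $B(Z)$ be the point nearest to $Z$ in the convex set
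\begin{equation*}
\{B\in\mathcal W:\ \|B\|_{\op}\le\sqrt N,\ \ul B=0\},
\end{equation*}
and put $V(Z)=Z-B(Z)$ and $\Sigma(Z)=\|B(Z)\|^2$. As for any projection on a convex set, both $B(\cdot)$ and $V(\cdot)$ are $1$-Lipschitz. They commute with $Z\mapsto Z^U$. We also have
\begin{equation}\label{rank}
V(Z)=\text{a scalar element}+\text{an element of rank at most }\Sigma(Z)/N .
\end{equation}
Indeed, $V(Z)$ lies in the normal cone of the convex set at $B=B(Z)$. Since $0$ is interior to the operator norm ball, this cone is the sum of the scalar elements and the normal cone of the ball. For $V'$ in the latter cone, $\Re\langle V',B\rangle$ equals $\sqrt N$ times the trace norm of $V'$. This forces $|Bv|=\sqrt N$ for each right singular vector $v$ of $V'$ with nonzero singular value. Hence $N\operatorname{rank}V'\le\|B\|^2$.

\begin{lemma}\label{lem:growth}
There are constants $c,c_0,C>0$ with the following properties.
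\begin{enumerate}
\item[(a)] For all $Y,Z\in\mathcal W$,
\begin{equation*}
\log|h(Y+Z)|^2\le\|Z\|^2+2\Re\langle Y,V(Z)\rangle-c\Sigma(Z)+C\omega(Y).
\end{equation*}
\item[(b)] If $\|W-\ul W\|_{\op}^2\le c_0N$, then
\begin{equation*}
\log|h(W)|^2\le\|\ul W\|^2+CN^{-2}\|W-\ul W\|^4+1 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Abbreviate $B,V,\Sigma,\omega$, and put $W=Y+Z$ and $R=\omega+\sqrt{\omega\Sigma}$. Since $W\mapsto W^U$ is an isometry,
\begin{align*}
\Re\langle W,W^U\rangle={}&\|Z\|^2+2\Re\langle Y,V\rangle-\tfrac12\|Z-Z^U\|^2-\Re\langle Y-Y^U,V-V^U\rangle\\
&+\Re\big(\langle Y,Y^U\rangle+\langle Y,B^U\rangle+\langle Y^U,B\rangle\big).
\end{align*}
By \eqref{rank}, the matrix $V-V^U$ has rank at most $2\Sigma/N$. Its norm is at most $\|Z-Z^U\|$. Lemma \ref{lem:omega}(b), applied to $Y$ and to $Y^U$, gives
\begin{equation*}
|\langle Y-Y^U,V-V^U\rangle|\le\tfrac14\|Z-Z^U\|^2+CR .
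\end{equation*}
For $0<\theta\le1/2$ we also have
\begin{equation*}
\tfrac14\|Z-Z^U\|^2\ge\tfrac\theta2\|B-B^U\|^2=\theta\Sigma-\theta\Re\langle B,B^U\rangle .
\end{equation*}
Therefore $\Re\langle W,W^U\rangle\le\|Z\|^2+2\Re\langle Y,V\rangle-\theta\Sigma+CR+F(U)$, where
\begin{equation*}
F(U)=\Re\big(\langle Y,Y^U\rangle+\langle Y,B^U\rangle+\langle Y^U,B\rangle+\theta\langle B,B^U\rangle\big),\qquad\E_UF=\|\ul Y\|^2 .
\end{equation*}

Substitute $Y=Y_1+Y_2$ from Lemma \ref{lem:omega}(a) in $F$. The terms $\langle Y_1,Y_1^U\rangle$, $\langle Y_1,B^U\rangle$ and $\langle Y_1^U,B\rangle$ are at most $CR$ in modulus. By \eqref{grad} and $\|B\|_4^4\le N\Sigma$, the squared gradient of the sum of the other terms is at most
\begin{equation*}
C\big(N\|Y_1\|^2+\|Y_2\|_4^4+\|Y_2\|_4^2\|B\|_4^2+\theta^2N\Sigma\big)\le CN(R+\theta^2\Sigma).
\end{equation*}
So \eqref{conc} gives $\log\E_Ue^F\le C(R+\theta^2\Sigma)$. Fix $\theta$ with $C\theta^2\le\theta/4$, use $CR\le\theta\Sigma/4+C'\omega$, and apply \eqref{CS}.

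(b) Put $W_0=W-\ul W$ and $F(U)=\Re\langle W_0,W_0^U\rangle$. Then $\Re\langle W,W^U\rangle=\|\ul W\|^2+F$ and $\E_UF=0$. Let $H=W_0W_0^*+W_0^*W_0$ and $J=\tr HH^U$. By \eqref{grad}, $|\nabla F|^2\le CJ$. Also $\E_UJ=\|\ul H\|^2\le4\|W_0\|^4/N$.

Write $H^U=\widetilde UH\widetilde U^*$, where $\widetilde U$ has the blocks $U$ and $\bar U$. The function $\sqrt J=\|H^{1/2}\widetilde UH^{1/2}\|$ has Lipschitz constant $C\|H\|_{\op}\le Cc_0N$, so it is subgaussian with variance parameter $Cc_0^2N$. For small $c_0$, the second inequality in \eqref{conc} yields
\begin{equation*}
\E_Ue^F\le e^{C\E_UJ/N}\,\E_Ue^{C(\sqrt J-\E_U\sqrt J)^2/N}\le2e^{C\|W_0\|^4/N^2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
The function $\Phi_{\DD}$ is symmetric in the $D_p$, so we may assume that $D_1\ge\dots\ge D_k$. By duality and $k^k\le e^kk!$, it is enough to prove, for $g$ as above, that
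\begin{equation}\label{goal}
\sum_{\substack{a_1,\dots,a_k\\ \text{distinct}}}\Big|\E\Big[g\prod_p\phi_{D_p}(x_{a_p})\Big]\Big|\le k^k\prod_p\big(CD_p^{37}\|\mu_{D_p}\|\big).
\end{equation}
Let $\varepsilon\in(0,1)$ be a constant, to be fixed in Step 3, and put
\begin{equation*}
b=\varepsilon\max(1,N/k),\qquad K=(b+1)k .
\end{equation*}
Until it is fixed, all constants are independent of $\varepsilon$.

\medskip\noindent\textit{Step 1: the radii.}
Given distinct sites $a_1,\dots,a_k$ and points $\zeta_1,\dots,\zeta_k$ with $|\zeta_p|^2=D_p$, we build $Y,Z\in\mathcal W$ in $k$ steps, starting from $Y=Z=0$. Let $Y^{(D)},Z^{(D)}$ be their values after all steps with $D_p\ge D$. Write $B^{(D)},V^{(D)},\Sigma_D$ for $B,V,\Sigma$ evaluated at $Z^{(D)}$.

At step $p$, with $D=D_p$, let $r_a,s_a$ be the numbers from Lemma \ref{lem:omega}(c) for the current $Y$. For $a=(l,i,j)$ set
\begin{equation}\label{delta}
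\delta_a=|B^{(D+1)}_a|+\frac{r_a}b+\frac{s_a}{\sqrt b}+\frac1{(bN)^{1/4}}+\mathbf 1_{i=j}\Big(\frac kN\Big)^{1/4},
\qquad \rho_p=\max\Big(1,\frac1{D^9\delta_{a_p}}\Big).
\end{equation}
The numbers $\delta_a$ depend only on the earlier steps. If $\rho_p=1$, we place $\zeta_p$ at the site $a_p$ of $Z$. Otherwise we place $y=\rho_p\zeta_p$ at the site $a_p$ of $Y$, and then
\begin{equation}\label{light}
|y|\,\delta_{a_p}\le D^{-8}.
\end{equation}
From now on $Y$, $Z$ and $\Sigma=\Sigma(Z)$ are the final values.

Apply Lemma \ref{lem:cauchy} with radius $\rho_p$ to the $p$-th factor, for $p=1,\dots,k$ in turn. This is allowed because $\rho_p$ is bounded and does not depend on $\zeta_p,\dots,\zeta_k$. The sites are distinct, so the product of the exponentials is $\ee_{Y+Z}$. Since $D_p\ge4$ and $\|Z\|^2\le\sum_pD_p$,
\begin{equation}\label{rep}
\Big|\E\Big[g\prod_p\phi_{D_p}(x_{a_p})\Big]\Big|\le\int e^{-\|Z\|^2/2}|h(Y+Z)|\prod_p\rho_p^{-4}|\mu_{D_p}|(d\zeta_p).
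\end{equation}

\noindent\textit{Step 2: bounds along the construction.}
By \eqref{light} and Lemma \ref{lem:omega}(c), a step of degree $D$ increases $\Omega$ by at most $CbD^{-8}$. If $k\ge N$, no diagonal entry is placed in $Y$. If $k<N$, a step of degree $D$ increases $\|\ul Y\|$ by at most $D^{-8}(N/k)^{1/4}N^{-1/2}\le D^{-8}k^{-1/2}$. Hence
\begin{equation}\label{Ybound}
\Omega(Y)\le Cbk,\qquad\|\ul Y\|^2\le k,\qquad\omega(Y^{(D)})\le CKD^{-8}.
\end{equation}
The degrees decrease, so any two of $Z$, $Z^{(D)}$, $Z^{(D+1)}$ are at distance at most $\sqrt{kD}$. As $B(\cdot)$ and $V(\cdot)$ are $1$-Lipschitz,
\begin{equation}\label{Zbound}
\max(\Sigma_D,\Sigma_{D+1})\le2D(\Sigma+k),\qquad\|V^{(D)}-V^{(D+1)}\|\le\sqrt{kD}.
\end{equation}

To estimate the cross term in Lemma \ref{lem:growth}(a), we telescope:
\begin{equation*}
\langle Y,V(Z)\rangle=\sum_{D\ge4}\langle Y^{(D)}-Y^{(D+1)},V^{(D+1)}\rangle+\sum_{D\ge4}\langle Y^{(D)},V^{(D)}-V^{(D+1)}\rangle .
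\end{equation*}
On the support of $Y$ we have $V^{(D+1)}=-B^{(D+1)}$. So the first sum is at most $k$ in modulus, by \eqref{light}. By \eqref{rank}, \eqref{Ybound}, \eqref{Zbound} and Lemma \ref{lem:omega}(b), the second sum is at most
\begin{equation*}
C\sum_D\sqrt{kD}\Big(KD^{-8}+\sqrt{KD^{-7}(\Sigma+k)}\Big)^{1/2}\le C\big(K+\sqrt{K\Sigma}\big)\sum_DD^{-5/4}.
\end{equation*}
Lemma \ref{lem:growth}(a) now gives constants $C_1,c_1>0$ such that
\begin{equation}\label{pre}
\log|h(Y+Z)|^2-\|Z\|^2\le C_1K-c_1\Sigma .
\end{equation}

\noindent\textit{Step 3: replacing $K$ by $k$.}
We claim that, for a suitable $\varepsilon$,
\begin{equation}\label{final}
\log|h(Y+Z)|^2-\|Z\|^2\le Ck-c\Sigma .
\end{equation}
If $k\ge N/2$, then $K\le3k$ and \eqref{pre} suffices. Let $k<N/2$, so that $K=\varepsilon N+k$. Put $c_2=\min(c_0,1)/4$, and require $2C_1\varepsilon\le c_1c_2$. If $\Sigma\ge c_2N$, then \eqref{pre} suffices again.

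Suppose that $\Sigma<c_2N$. By \eqref{rank}, $V(Z)$ is scalar. Thus $Z=\ul Z+B(Z)$ and $\|Z\|^2=\|\ul Z\|^2+\Sigma$. At least half of the diagonal entries in each block of $Z$ vanish, whence $\|\ul Z\|^2\le2\Sigma$.

By \eqref{Ybound}, $\Omega(Y)\le C\varepsilon N$. For small $\varepsilon$, Lemma \ref{lem:omega}(a) then forces $Y_1=0$ and $\|Y\|_4^4\le C\varepsilon N^2$. Since $Y$ has rank at most $2k$, we get $\|Y\|^4\le CkN^2$. For $W=Y+Z$ we have $W-\ul W=Y-\ul Y+B(Z)$. It follows that $\|W-\ul W\|^4\le CkN^2$, and that $\|W-\ul W\|_{\op}^2\le c_0N$ if $\varepsilon$ is small enough. Fix such an $\varepsilon$. Lemma \ref{lem:growth}(b) gives
\begin{equation*}
\log|h(W)|^2-\|Z\|^2\le\|\ul Y\|^2+2\|\ul Y\|\|\ul Z\|-\Sigma+Ck\le Ck-\Sigma/2 .
\end{equation*}
This proves \eqref{final}.

\medskip\noindent\textit{Step 4: summation over the sites.}
At every step the current value of $\Omega$ is at most $Cbk$. Using $\min(1,t^4)\le t^2$ for the first two terms of $\delta_a$, we find
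\begin{align*}
\sum_{a_p}\rho_p^{-4}&\le CD_p^{36}\sum_a\Big(|B_a^{(D_p+1)}|^2+\frac{r_a^2+s_a^4}{b^2}+\frac1{bN}+\mathbf 1_{i=j}\frac kN\Big)\\
&\le CD_p^{36}\Big(\Sigma_{D_p+1}+\frac{k+N}b+k\Big)\le CD_p^{36}(\Sigma_{D_p+1}+k)=:M_p .
\end{align*}
The number $M_p$ depends only on the steps before $p$. Integrating over $\zeta_p$ and summing over $a_p$, for $p=k,k-1,\dots,1$, gives
\begin{equation*}
\sum_{a_1,\dots,a_k}\int\prod_p\frac{\rho_p^{-4}}{M_p}|\mu_{D_p}|(d\zeta_p)\le\prod_p\|\mu_{D_p}\| .
\end{equation*}
By \eqref{Zbound} and \eqref{final}, the remaining factor in \eqref{rep} satisfies
\begin{equation*}
e^{-\|Z\|^2/2}|h(Y+Z)|\prod_pM_p\le(\Sigma+k)^ke^{-c\Sigma}\prod_p(CD_p^{37})\le k^k\prod_p(C'D_p^{37}).
\end{equation*}
This proves \eqref{goal}, and with it Proposition \ref{prop:main}.\qed

\subsection{Identification of the limit}
By Proposition \ref{prop:main}, the series \eqref{expand} is dominated in $L^2$, term by term, by a series that does not depend on $N$ and has sum $\sum_{k\ge0}(C\|\nu\|_*)^k$. Choose $\varepsilon_d$ so that $C\varepsilon_d\le1/2$ and $|\kappa|<1$. Then (a) holds, and it remains to study $\Pi\Phi_{\DD}$ for fixed $\DD$. Put
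\begin{equation*}
\tau_{j,l}(W)=N^{-j}\tr\big(W_l'(W_l'')^T\big)^j,\qquad
\Psi=\sum_{l=1}^d\Big(\frac{\kappa\beta^2}8\tau_{1,l}^2+\frac{\kappa\beta}4\tau_{2,l}\Big).
\end{equation*}

\begin{lemma}\label{lem:wg}
Fix $\DD$. Up to $o(1)$ in the Fock norm, the symbol of $\Pi\Phi_{\DD}$ is $\Psi^k/k!$ if all $D_p=4$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Let $m=\sum_pD_p$. The symbol is $1/k!$ times the sum over distinct sites of
\begin{equation}\label{term}
\E_U\prod_p\widehat\phi_{D_p}\big((W^U)_{a_p}\big),
\end{equation}
where $\widehat\phi_D(w)=\int\phi_D\ee_w\,d\gamma$ is homogeneous of degree $D$. By the Weingarten formula \cite{CS}, the mean of a product of $2m$ entries of $U$ and $\bar U$ is the sum of $N^{-m}(\mathbf 1_{\pi=\pi'}+O(N^{-1}))$ over the pairings $\pi$ of equal row indices and $\pi'$ of equal column indices. For $\beta=2$, only pairings of $U$ with $\bar U$ occur. The leading term is Wick's formula for independent Gaussian entries of variance $1/N$.

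For a given $\pi'$, summing over the column indices pairs $W^{\otimes m}$ with a tensor that has $N^m$ entries equal to one and the others zero. The resulting polynomial has Fock norm at most $\sqrt{m!}\,N^{m/2}$. So \eqref{term} has norm $O(N^{-m/2})$, and $\|\Pi\Phi_{\DD}\|_{L^2}=O(N^{2k-m/2})$. This tends to zero unless all $D_p=4$.

In that case the same bounds allow us, with error $O(N^{-1})$, to replace $U$ by the Gaussian matrix and to keep only the sites whose $2k$ row and column indices are all different. Then \eqref{term} factorizes into the terms $\E_{u,v}\widehat\phi_4(uW_l'v^*,\bar uW_l''v^T)$, where $u,v$ are independent Gaussian rows. The second argument is absent for $\beta=1$.

For $\beta=1$ we have $\widehat\phi_4(w)=\kappa w^4/24$. For $\beta=2$, only the monomial $\frac\kappa4(w'w'')^2$ of $\widehat\phi_4$ survives the average over the phase of $u$. With $S=W_l'(W_l'')^T$, Wick's formula gives the factor
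\begin{equation*}
\frac{\kappa}{8N^4}\big((\tr S)^2+2\tr S^2\big)\quad(\beta=1),\qquad
\frac{\kappa}{2N^4}\big((\tr S)^2+\tr S^2\big)\quad(\beta=2).
\end{equation*}
There are $N^{2k}(1+o(1))$ choices of the row and column indices, and the lemma follows.
\end{proof}

Let $He^{(j)}_p$ be the monic Hermite polynomials for the law $N(0,2j/\beta)$, $j=1,2$.

\begin{lemma}\label{lem:herm}
For fixed exponents $p_{jl}$, the symbol of $F=\prod_{j,l}He^{(j)}_{p_{jl}}(\xi_j(X_l))$ is $\prod_{j,l}\tau_{j,l}^{p_{jl}}+o(1)$ in the Fock norm. Under $\GG_N$, the $\xi_j(X_l)$ converge in law to independent $N(0,2j/\beta)$ variables.
\end{lemma}

\begin{proof}
Let $\mathcal N=x\cdot\nabla-\Delta$ be the Ornstein--Uhlenbeck operator in standard real Gaussian coordinates. Its eigenvalue on functions of Hermite degree $m$ is $m$. Differentiation gives
\begin{equation*}
\mathcal N\xi_1=2\xi_1,\qquad\mathcal N\xi_2=4\xi_2-\frac4N\Big(\frac2\beta-1\Big)\xi_1,\qquad
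\nabla\xi_i\cdot\nabla\xi_j=\frac4{\beta N}\tr H(2H-4)^{i+j-2},
\end{equation*}
where $H=XX^*$. The first three Marchenko--Pastur moments are $1,2,5$. Hence $\nabla\xi_i\cdot\nabla\xi_j\to\mathbf 1_{i=j}\,4j^2/\beta$ in every $L^q$, $q<\infty$. The $\xi_j$ are centered, so they are bounded in every such $L^q$, by the Poincar\'e inequality and hypercontractivity.

The chain rule and Hermite's differential equation now give $\|\mathcal NF-mF\|_{L^2}\to0$, where $m=\sum2jp_{jl}$ is the degree of $F$. So the components of $F$ of Hermite degree below $m$ tend to zero. The symbol of the component of degree $m$ is the top homogeneous part of $F$, with $x,\bar x$ replaced by $w',w''$. This is $\prod\tau_{j,l}^{p_{jl}}$. In particular $\E F\to0$ if $m>0$, so the joint moments of the $\xi_j(X_l)$ converge to the Gaussian ones.
\end{proof}

Since $|\kappa|<2/\beta$, the function $\Lambda^{\otimes d}$ is square integrable for the limiting Gaussian law. By the generating function of the Hermite polynomials, its Hermite expansion is obtained from $\sum_k\Psi^k/k!$ on replacing each $\tau_{j,l}^p$ by $He_p^{(j)}$. Let $\Lambda_n$ be the polynomial obtained in this way from the terms with $k\le n$. The two lemmas and the domination of \eqref{expand} show that
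\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{N\to\infty}\big\|L_N-\Lambda_n(\xi(X_1),\dots,\xi(X_d))\big\|_{L^2}=0 .
\end{equation}
Together with the convergence in law in Lemma \ref{lem:herm}, this proves the convergence in (b) under $\GG_N$. By (a), it also holds under $\PP_N$.

Under $\GG_N$, then, $L_N$ converges in law to the strictly positive variable $\Lambda^{\otimes d}$. With (a), this gives mutual contiguity. By (a) again, $L_N\log L_N$ and $|L_N-1|$ are uniformly integrable. So the relative entropy and the total variation distance converge to those of the two Gaussian laws that define $\Lambda^{\otimes d}$. This gives (c) and (d).\qed

\section{Proofs of Theorems \ref{thm:sing}, \ref{thm:eig} and \ref{thm:AEP}}

\subsection{Proof of Theorem \ref{thm:sing}}
It suffices to take $d=1$. By Gaussian quadrature, there is a variable $y$ with finitely many values and the same moments as $\gamma$ up to order $\max(m,3)$. Let $\nu$ be the law of $\sqrt{1-t}\,y+\sqrt t\,g$, with an independent $g\sim\gamma$. It has the same moments and an analytic density. Its Hermite coefficients decay geometrically, so \eqref{class} holds. Below, $C$ depends on $y$ but not on $t$, and $M=\beta N^2$.

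With probability tending to one, $\sqrt NX$ is within Hilbert--Schmidt distance $2\sqrt tN$ of one of $C^M$ fixed matrices of norm at most $CN$. The group has dimension at most $M/2$. So it has a $\sqrt t$-net in the operator norm with at most $(C/\sqrt t)^{M/2}$ points, obtained by exponentiating a net in the Lie algebra.

Hence, with probability tending to one, $\sqrt NUXU^*$ lies in a fixed union of $C^Mt^{-M/4}$ balls of radius $C\sqrt tN$. By a volume bound, each ball has Gaussian measure at most $(C\sqrt t)^M$. The union has measure at most $(Ct^{1/4})^M$, which tends to zero if $t$ is small.\qed

\subsection{Proof of Theorem \ref{thm:eig}}
We have $P_N/P_N^{Gin}=\E[L_N\mid\bar\lambda]$. We use two classical facts about the complex Ginibre ensemble \cite[Chapters 4 and 6]{HKPV}.

First, the set $\{N|\lambda_i|^2\}$ has the law of a set of independent Gamma variables with parameters $1,\dots,N$. So, for a polynomial $f$, the centered sum $\sum_if(|\lambda_i|^2)$ is asymptotically normal with variance $\int_0^1uf'(u)^2du$. In particular, $\eta=(\eta_1,\eta_2)$ converges in law to $N(0,1/2)\otimes N(0,1/9)$.

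Second, given $\bar\lambda$ listed in any order, $X$ has up to unitary conjugation the law of $\diag(\bar\lambda)+T$. Here $T$ is strictly upper triangular, with independent complex Gaussian entries of variance $1/N$. It follows that
\begin{align*}
\E[\tr XX^*\mid\bar\lambda]&=\sum|\lambda_i|^2+\mathrm{const},\\
\E[\tr(XX^*)^2\mid\bar\lambda]&=\sum|\lambda_i|^4+2\frac{N-1}N\sum|\lambda_i|^2+\mathrm{const}.
\end{align*}
Thus $\E[\xi\mid\bar\lambda]=(\eta_1,\eta_2-\frac23\eta_1)+o(1)$ in probability.

Put $\vartheta(\bar\lambda,T)=\xi-\E[\xi\mid\bar\lambda]$. By the circular law, there are deterministic configurations $\bar\lambda^0$ in the unit disc, and an ordering of $\bar\lambda$, such that $N^{-1}\sum|\lambda_i-\lambda_i^0|^2\to0$ in probability. With probability tending to one, all $|\lambda_i|\le2$. On this event, the Gaussian Poincar\'e inequality and the bounded moments of $\|T\|_{\op}$ give
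\begin{equation*}
\E_T|\vartheta(\bar\lambda,T)-\vartheta(\bar\lambda^0,T)|^2\le CN^{-1}\sum|\lambda_i-\lambda_i^0|^2 .
\end{equation*}
Therefore
\begin{equation}\label{split}
\xi=(\eta_1,\eta_2-\tfrac23\eta_1)+\vartheta(\bar\lambda^0,T)+o(1),
\end{equation}
where the second term is independent of $\bar\lambda$. Both $\xi$ and $\eta$ have Gaussian limits. Dividing characteristic functions shows that $\vartheta(\bar\lambda^0,T)$ has one too.

Let $(\xi^\infty,\eta^\infty)$ be the resulting jointly Gaussian limit. The components of $\xi^\infty$ are independent, with variances $1$ and $2$. Computing covariances from \eqref{split}, we get
\begin{equation*}
\eta^\infty=\big(\tfrac12\xi_1^\infty-\tfrac16\xi_2^\infty,\ \tfrac1{18}\xi_2^\infty\big)+\text{a vector independent of }\xi^\infty .
\end{equation*}
Reweighting by $\Lambda(\xi^\infty)$ thus changes the law of $\eta^\infty$ to $N(-\kappa/6,1/2+\kappa/4)\otimes N(\kappa/18,1/9)$. For a function $F$, write $F^*(\eta^\infty)=\E[F(\xi^\infty)\mid\eta^\infty]$. We have shown that $\log\Lambda^*(\eta)$ is the main term of \eqref{ratio}.

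If $F$ is bounded and Lipschitz, \eqref{split} implies that $\E[F(\xi)\mid\bar\lambda]-F^*(\eta)\to0$ in probability. Choose such an $F$ within $\varepsilon$ of $\Lambda$ in $L^1$ of the law of $\xi^\infty$. Then $\limsup\E|L_N-F(\xi)|\le\varepsilon$ by Theorem \ref{thm:main}(a),(b). Also, $F^*$ is within $\varepsilon$ of $\Lambda^*$ in $L^1$ of the law of $\eta^\infty$. Letting $\varepsilon\to0$, we get $\E[L_N\mid\bar\lambda]-\Lambda^*(\eta)\to0$ in probability under $\GG_N$, hence also under $\PP_N$. This is \eqref{ratio}.

The ratio $P_N/P_N^{Gin}$ is bounded in $L^2$. So the relative entropy converges to that of the two Gaussian laws of $\eta^\infty$, which is the stated constant.\qed

\subsection{Proof of Theorem \ref{thm:AEP}}
We first treat the Ginibre ensemble. Recall that $P_N^{Gin}=\frac{N^N}{N!}\det(\mathsf K(\lambda_i,\lambda_j))$, where
\begin{equation*}
\mathsf K(z,w)=\frac1\pi e^{-N(|z|^2+|w|^2)/2}\sum_{j<N}\frac{(Nz\bar w)^j}{j!},
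\end{equation*}
and that $N\mathsf K$ is a projection kernel of rank $N$.

\medskip\noindent\textit{The mean.}
With $\varrho(z)=\mathsf K(z,z)\le1/\pi$, we have
\begin{equation}\label{mean}
\E\log P_N^{Gin}=N^2\mathcal E(\varrho)-N^2\iint\log|z-w|\,|\mathsf K(z,w)|^2-\log Z_N,
\end{equation}
where $\mathcal E(\varrho)=\iint\log|z-w|\varrho(z)\varrho(w)-\int|z|^2\varrho(z)$. Let $G(u)$ be the $\varrho$-mass of $\{|z|^2\le u\}$, and let $G_0(u)=\min(u,1)$. Then $NG(u)$ is the mean of the minimum of $N$ and a Poisson variable with parameter $Nu$. Hence $0\le G_0-G\le\min(u,CN^{-1/2}e^{-c\sqrt N|u-1|})$. By Newton's theorem,
\begin{equation*}
\mathcal E(\varrho)+\frac34=\int_0^\infty\Big((G-G_0)\Big(1-\frac{G_0}u\Big)-\frac{(G-G_0)^2}{2u}\Big)du=O(N^{-3/2}).
\end{equation*}

Under the probability density $N|\mathsf K(z,w)|^2$, the variable $N|z-w|^2$ converges in law to a standard exponential variable, by the bulk limit of the kernel. Its density is at most one, since $|\mathsf K(z,w)|^2\le\varrho(z)/\pi$. Its mean is $2\E|\tr X|^2=2$. Its logarithm is therefore uniformly integrable, and the second term of \eqref{mean} contributes $\frac N2(\log N+\gamma_E)+o(N)$. Finally, Stirling's formula gives
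\begin{equation*}
\log Z_N=-\tfrac34N^2+\tfrac N2\log N+N\big(\log\pi+\tfrac12\log2\pi-1\big)+O(\log N).
\end{equation*}
Altogether, $\E\log P_N^{Gin}=-NE^{Gin}+o(N)$.

\medskip\noindent\textit{Concentration.}
Fix $\varepsilon>0$, and let
\begin{equation*}
F=\log\frac{(\varepsilon N)^N}{N!}+\log\det\big(\mathbf 1_{i=j}+\varepsilon^{-1}\mathsf K(\lambda_i,\lambda_j)\big),
\end{equation*}
where the determinant is taken over the points with $|\lambda_i|\le2$. By the Schur complement formula, adding or removing a point changes the logarithm of this determinant by at most $\log(1+1/\varepsilon)$. Pemantle and Peres \cite{PP} proved that a function of an $N$-point projection determinantal process, whose changes under these operations are at most one, deviates from its mean by more than $u\le N$ with probability at most $Ce^{-cu^2/N}$. So $|F-\E F|\le\sqrt\varepsilon N$ outside an event whose probability is exponentially small in $N$.

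Let $A$ be the event that all $|\lambda_i|\le2$. Its complement is exponentially unlikely, and $F\ge\log P_N^{Gin}$ on $A$. Expanding the determinant in principal minors and integrating them, we get
\begin{equation*}
\E\big[\mathbf 1_A\,e^F/P_N^{Gin}\big]\le\sum_{j=0}^N\binom Nj\frac{(4\pi\varepsilon N)^j}{j!}\le e^{8\sqrt\varepsilon N}.
\end{equation*}
By Markov's inequality, $|\log P_N^{Gin}-\E F|\le10\sqrt\varepsilon N$ outside an exponentially unlikely event.

Hadamard's inequality gives $P_N^{Gin}\le e^N\prod_i\varrho(\lambda_i)\le e^N$, and hence also $\E(P_N^{Gin})^{-1/2}\le e^{CN}$. So $N^{-1}\log P_N^{Gin}$ is bounded in $L^2$, and $|\E\log P_N^{Gin}-\E F|\le11\sqrt\varepsilon N$ for large $N$. Since $\varepsilon$ is arbitrary, for each $\delta>0$ there is $c_\delta>0$ such that, for large $N$,
\begin{equation}\label{gindev}
\GG_N\big(|\log P_N^{Gin}+NE^{Gin}|>\delta N\big)\le e^{-c_\delta N}.
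\end{equation}

\noindent\textit{General entries.}
By Theorem \ref{thm:main}(a), the event in \eqref{gindev} has $\PP_N$-probability at most $2e^{-c_\delta N/2}$. The ratio $\ell=P_N/P_N^{Gin}$ satisfies $\int\ell\,d\PP_N=\E\ell^2\le4$ and $\int\ell^{-1}d\PP_N\le1$. So $\PP_N(|\log\ell|>\delta N)\le5e^{-\delta N}$. Both bounds are summable in $N$, and the Borel--Cantelli lemma completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AJ} A. Alastuey and B. Jancovici, \emph{On the classical two-dimensional one-component Coulomb plasma}, J. Physique 42 (1981), 1--12.

\bibitem{BCKO} J. Barbier, F. Camilli, J. Ko and K. Okajima, \emph{Phase diagram of extensive-rank symmetric matrix factorization beyond rotational invariance}, Phys. Rev. X 15 (2025).

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

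\bibitem{BD} P. Bourgade and G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields 177 (2020), 397--464.

\bibitem{BMSS} A. Bufetov, S. Mkrtchyan, M. Shcherbina and A. Soshnikov, \emph{Entropy and the Shannon-McMillan-Breiman theorem for beta random matrix ensembles}, J. Stat. Phys. 152 (2013), 1--14.

\bibitem{CL} X. Chen and S. Li, \emph{Low-degree hardness rules out eigenvalue tests but not eigenvector tests}, arXiv:2611.34728.

\bibitem{CES1} G. Cipolloni, L. Erd\H os and D. Schr\"oder, \emph{Edge universality for non-Hermitian random matrices}, Probab. Theory Related Fields 179 (2021), 1--28.

\bibitem{CES2} G. Cipolloni, L. Erd\H os and D. Schr\"oder, \emph{Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices}, Comm. Pure Appl. Math. 76 (2023), 946--1034.

\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.

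\bibitem{DY} S. Dubova and K. Yang, \emph{Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries}, arXiv:2402.10197.

\bibitem{FG} A. Figalli and A. Guionnet, \emph{Universality in several-matrix models via approximate transport maps}, Acta Math. 217 (2016), 81--176.

\bibitem{Gin} J. Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. 6 (1965), 440--449.

\bibitem{GN} A. Guionnet and J. Novak, \emph{Asymptotics of unitary multimatrix models: the Schwinger--Dyson lattice and topological recursion}, J. Funct. Anal. 268 (2015), 2851--2905.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.

\bibitem{Jan} S. Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. 4 (1995), 369--405.

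\bibitem{KMW} D. Kunisky, C. Moore and A. S. Wein, \emph{Tensor cumulants for statistical inference on invariant distributions}, Proceedings of FOCS 2024.

\bibitem{LS} T. Lebl\'e and S. Serfaty, \emph{Large deviation principle for empirical fields of Log and Riesz gases}, Invent. Math. 210 (2017), 645--757.

\bibitem{MO} A. Maltsev and M. Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429.

\bibitem{Mec} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem{Nir} L. Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. 6 (1972), 561--576.

\bibitem{PP} R. Pemantle and Y. Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. 23 (2014), 140--160.

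\bibitem{Pop} I. Popescu, \emph{Talagrand inequality for the semicircular law and energy of the eigenvalues of beta ensembles}, Math. Res. Lett. 14 (2007), 1023--1032.

\bibitem{TV} T. Tao and V. Vu, \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. 43 (2015), 782--874.

\end{thebibliography}

\end{document}
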